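\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{reduction}{Reduction rule}
\newtheorem{branching}[reduction]{Branching rule}

\newcommand{\defproblem}[4]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\hfill\textbf{Parameter:} #3\\ \textbf{Input:} #2\\ \textbf{Question:} #4
\end{minipage}}\par\medskip}
\newcommand{\tub}{\textup{\textsc{TU Blocker}}}
\newcommand{\aug}{\textup{\textsc{Mixed Augmentation}}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\inst}{\mathcal{I}}

\begin{document}
\title{Fixed-parameter tractability of feasibility blockers\\ in totally unimodular systems}
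\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textsc{Directed Feedback Arc Set} asks whether a system of inequalities $x_u<x_v$ becomes feasible after deleting at most $k$ of them. We prove that this problem remains fixed-parameter tractable in $k$ when the incidence matrix of a digraph is replaced by an arbitrary totally unimodular matrix, even if each row $a$ may impose any one of the constraints $ax<0$, $ax=0$ and $ax\neq 0$. In particular, hitting all directed circuits of a regular oriented matroid is fixed-parameter tractable. For incidence matrices the result is due to Osipov, Pilipczuk and Wahlstr\"om, and already contains \textsc{Edge Multicut}. We also show that weak inequalities make the problem $W[2]$-hard, except when it is trivial. As a consequence, we determine the parameterized complexity of \textsc{Minimum Feasibility Blocker} on totally unimodular systems $Ax\leq b$ for every set of permitted right-hand sides.
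\end{abstract}

\section{Introduction}

When a large system of constraints turns out to be infeasible, the cause is often a handful of erroneous constraints. Finding them is usually NP-hard, but one may hope to confine the exponential part of the running time to their number $k$. A problem is called \emph{fixed-parameter tractable} (FPT) if this is possible, that is, if inputs of size $n$ can be handled in time $f(k)n^{O(1)}$ for a computable function $f$. For systems of linear constraints, the task is known as \textsc{Minimum Feasibility Blocker}.

Several central graph separation problems are of this form, with each constraint comparing two variables. The constraints $x_u<x_v$ give \textsc{Directed Feedback Arc Set}, shown to be FPT by Chen et al.~\cite{chen}. The constraints $x_u=x_v$ and $x_u\neq x_v$ give \textsc{Edge Multicut}, resolved by Marx and Razgon~\cite{mr} and by Bousquet et al.~\cite{bdt}. Mixing $<$ with $\leq$ gives the subset feedback problem solved by Chitnis et al.~\cite{cchm}. Osipov, Pilipczuk and Wahlstr\"om~\cite{opw} completed this picture using flow-augmentation~\cite{kkpw}: the problem is $W[1]$-hard if both $\leq$ and $\neq$ are allowed, and FPT otherwise.

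In all these problems the constraint matrix is the incidence matrix of a digraph, and thus it is totally unimodular. B\'erczi, G\"oke, Mendoza-Cadena and Mnich~\cite{bgmm} asked whether the tractability of \textsc{Directed Feedback Arc Set} extends to systems $Ax\leq b$ with $A$ totally unimodular. They showed that it does not when $b$ is unrestricted: the problem is $W[1]$-hard already for incidence matrices and right-hand sides in $\{-1,0,1\}$. However, \textsc{Directed Feedback Arc Set} itself has only negative right-hand sides. To our knowledge, the status of this case for totally unimodular matrices has remained open.

The natural tool here is Seymour's theorem~\cite{seymour}, which decomposes a totally unimodular matrix into graphic pieces, cographic pieces and pieces of constant size. Fomin et al.~\cite{fgls1,fgls2} used it to obtain FPT algorithms for spanning problems in unoriented regular matroids. In our setting the known algorithms do not suffice for the pieces, because the decomposition ties constraints together in groups of three that can only be deleted jointly. Moreover, a cographic piece poses a network design problem, which contains \textsc{Steiner Tree} and \textsc{Tree Augmentation}.

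\paragraph{Our results.}
For $\Gamma\subseteq\{<,\leq,=,\neq\}$ we consider the following problem.

\defproblem{$\tub(\Gamma)$}{A totally unimodular matrix with rows $a_1,\ldots,a_m$ (repetitions allowed), relations $\lhd_1,\ldots,\lhd_m\in\Gamma$, and an integer $k$.}{$k$}{Is there a vector $x$ such that $a_ix\lhd_i 0$ holds for all but at most $k$ indices $i$?}

\begin{theorem}\label{thm:main}
$\tub(\{<,=,\neq\})$ is fixed-parameter tractable.
\end{theorem}

By Gordan's theorem, $Ax<0$ is feasible exactly when the oriented matroid of the rows has no directed circuit. Hence Theorem~\ref{thm:main} extends the theorem of Chen et al.\ from digraphs to all regular oriented matroids, given by a totally unimodular representation.

As is usual for algorithms based on Seymour's theorem (cf.~\cite{awz,fgls1}), we replace one side of a separation by a small table of costs. We show that this table depends on signs only and satisfies a subadditivity condition. For graphic pieces we build on the compression and Boolean encoding of Osipov et al.~\cite{opw}; the new step is a median argument that brings constraints on three variables within reach of flow-augmentation. For cographic pieces we solve an augmentation problem in mixed graphs. As in the work on strong connectivity augmentation~\cite{kms,kk}, we begin by bounding the number of sources and sinks. We then prove that a solution either splits into two smaller ones, or has a certificate shaped like a forest.

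The remaining choices of $\Gamma$ are settled by a lower bound.

\begin{theorem}\label{thm:weak}
If $\Gamma$ contains $\leq$ and at least one of $<$ and $\neq$, then $\tub(\Gamma)$ is $W[2]$-hard.
\end{theorem}

Since $x=0$ satisfies every instance with $\Gamma\subseteq\{\leq,=\}$, this gives a full classification. It differs from the one for digraphs, where $\{<,\leq,=\}$ is tractable. We also answer the question on totally unimodular systems from~\cite{bgmm} for every restriction of the values on the right-hand side.

\begin{theorem}\label{thm:rhs}
Let $B$ be a fixed set of integers. Consider the problem of deleting at most $k$ inequalities from $Ax\leq b$ to make it feasible, where $A$ is totally unimodular and all entries of $b$ lie in $B$. This problem is trivial if no member of $B$ is negative, FPT if every member of $B$ is negative, and $W[2]$-hard otherwise.
\end{theorem}

Finally, tractability is lost after a very small change of the matrix.

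\begin{theorem}\label{thm:column}
Deleting at most $k$ inequalities from $Ax<0$ to make it feasible is $W[2]$-hard, even if $A$ is obtained from a totally unimodular matrix by appending one column with entries $\pm1$.
\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{sec:prel} sets up the geometric language and states the results that we borrow. Theorem~\ref{thm:main} is proved in Section~\ref{sec:alg}, and Theorems~\ref{thm:weak}--\ref{thm:column} in Section~\ref{sec:lb}. Open questions are collected in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prel}

The $O^*$-notation hides factors polynomial in the input size. We assume $k\leq m$. All data are rational, so feasibility over the reals and over the rationals coincide. We refer to~\cite{oxley,schrijver} for standard facts about matroids and totally unimodular matrices.

\begin{definition}[\textbf{unimodular configuration}]
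A finite set $E$ of nonzero vectors spanning a real space $W$ is \emph{unimodular} if all bases of $W$ contained in $E$ generate the same lattice $\Lambda$. Its \emph{rank} is $r=\dim W$. A \emph{point} is a linear functional on $W$.
\end{definition}

The nonzero rows of a totally unimodular matrix form a unimodular configuration. Conversely, writing $E$ in a basis chosen from $E$ gives a totally unimodular matrix. We always store $E$ in this form, so all entries lie in $\{0,\pm1\}$. Parallel vectors of $E$ are equal or opposite, and we keep only one of $e$ and $-e$. Thus the matroid of $E$ is simple and regular. Since independent sets extend to bases,
\begin{equation}\label{eq:lattice}
\text{every independent set $I\subseteq E$ generates the lattice }\Lambda\cap\spn I.
\end{equation}

A \emph{sign condition} on $e\in E$ is one of $x(e)<0$, $x(e)>0$, $x(e)=0$ and $x(e)\neq0$. A \emph{triangle} is a circuit of three vectors; after changing signs, these vectors sum to zero. A \emph{scope} is a subset of $E$ that is empty, a singleton, or a triangle. The \emph{pattern} of a point $x$ on a scope $T$ is the list of the signs of $x(e)$ for $e\in T$. A scope has at most $13$ patterns. The functionals on $\spn T$ with a given pattern form a \emph{cell}; for a triangle, the cells are the faces of an arrangement of three concurrent lines in the plane.

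\begin{definition}[\textbf{basic set, hull}]
A set of patterns of $T$, or the union of their cells, is \emph{basic} if it is defined by a conjunction of sign conditions on vectors of $T$. The \emph{hull} $\hull{S}$ of a nonempty set $S$ of patterns is the smallest basic set containing $S$.
\end{definition}

The next lemma is an application of Tutte's conformal decomposition in regular spaces.

\begin{lemma}\label{lem:rescale}
Let $T$ be a scope of a unimodular configuration $E$, let $x$ be a point, and let $w$ be a functional on $\spn T$ with the same pattern as $x$. Then $w$ extends to a point that has the same sign as $x$ on every vector of $E$.
\end{lemma}
\begin{proof}
If $w$ is a positive multiple of the restriction of $x$, we scale $x$. Otherwise $T$ is a triangle and its pattern has no zero. Up to symmetry, $T=\{e_1,e_2,e_3\}$ with $e_3=e_1+e_2$, and $x$ is positive on $T$.

Consider the pointed cone of points $z$ such that each $z(e)$ is zero or has the sign of $x(e)$. An extreme ray of this cone vanishes on $r-1$ independent vectors of $E$. Every vector of $E$ on which it does not vanish completes these to a basis of $\Lambda$, so the ray has a generator with values in $\{0,\pm1\}$ on $E$. Write $x=\sum_i\lambda_iz_i$ with such generators $z_i$ and $\lambda_i>0$. As $z_i(e_3)\leq1$, the pair $(z_i(e_1),z_i(e_2))$ equals $(0,0)$, $(1,0)$ or $(0,1)$. Multiply $\lambda_i$ by $w(e_1)/x(e_1)$ in the second case and by $w(e_2)/x(e_2)$ in the third. The new sum extends $w$, and no sign changes.
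\end{proof}

\begin{lemma}\label{lem:lift}
Let $T$ be a scope of a unimodular configuration $E$, let $S$ be a nonempty set of points, and let $\beta$ belong to the hull of their patterns on $T$. Then some point with pattern $\beta$ satisfies every sign condition on $E$ that is satisfied by all points of $S$.
\end{lemma}
\begin{proof}
Let $\rho$ denote restriction to $\spn T$. By Lemma~\ref{lem:rescale}, $\rho$ maps every set defined by sign conditions onto a union of cells. Let $N$ be the subspace defined by the conditions $x(e)=0$ common to $S$, and let $C\subseteq N$ be cut out by the common conditions $x(e)<0$ and $x(e)>0$.

The set $\rho(C)$ is a convex union of cells that is open in $\rho(N)$. Hence it is the origin, an open ray or a line of the arrangement, or an intersection of open half-planes of the arrangement. In each case it is basic. As it contains $\rho(S)$, it contains the cell of $\beta$. Fix $w$ in this cell. Then $C$ meets the affine space $\Phi=\{z\in N:\rho(z)=w\}$ in a nonempty open subset of $\Phi$.

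It suffices to show that no common condition $x(e)\neq0$ fails on all of $\Phi$, since a generic point of $C\cap\Phi$ is then as required. Suppose that $\Phi\subseteq N_e$, where $N_e=\{z\in N:z(e)=0\}$. Then $N\cap\ker\rho\subseteq N_e$. Therefore $\rho(N\setminus N_e)=\rho(N)\setminus\rho(N_e)$, and $\rho(N_e)$ is a hyperplane in $\rho(N)$. Both subspaces are unions of cells, so their difference is the plane without a line of the arrangement, or a line without the origin. It is thus basic and contains $\rho(S)$, so it contains $w$. This contradicts $w\in\rho(N_e)$.
\end{proof}

\subsection{Separations and Seymour's theorem}

\begin{definition}[\textbf{separation}]
A \emph{separation} of $E$ is a pair $(U,V)$ of proper subspaces of $W$ with $E\subseteq U\cup V$. Its \emph{order} is $\dim(U\cap V)=\dim U+\dim V-r$.
\end{definition}

In a separation of minimum order $d$, the two subspaces are spanned by the parts of a partition of $E$, and both have dimension at least $d+1$. If $d\leq2$, such a separation can be found in polynomial time. Indeed, for $d=0,1,2$ in turn, we try all disjoint independent sets $X_0,Y_0$ of size $d+1$, and we test whether the minimum of the submodular function $\rk X+\rk(E\setminus X)$ over $X_0\subseteq X\subseteq E\setminus Y_0$ is at most $r+d$.

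\begin{theorem}[\cite{seymour}, see also \cite{oxley}, Chapter 13]\label{thm:seymour}
If a regular matroid on $E$ is not graphic, not cographic and not the rank-$5$ matroid $R_{10}$, then there are $d\in\{0,1,2\}$ and a partition $(X,Y)$ of $E$ with $|X|,|Y|\geq2^d$ and $\rk X+\rk Y\leq\rk E+d$.
\end{theorem}

\begin{lemma}\label{lem:pieces}
Let $E$ be a unimodular configuration of rank at least $6$ without separations of order at most $2$. In polynomial time one can find a digraph $G$ with arc set $E$ for which one of the following holds.
\begin{enumerate}
\item \textup{(Graphic case.)} The vectors $(x(e))_{e\in E}$ are exactly the vectors $(\pi(v)-\pi(u))_{(u,v)\in E}$ for $\pi\colon V(G)\to\mathbb{R}$. Every scope consists of arcs among at most three vertices.
\item \textup{(Cographic case.)} The vectors $(x(e))_{e\in E}$ are exactly the real circulations of $G$. Every triangle consists of the arcs at a vertex of degree three.
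\end{enumerate}
\end{lemma}
\begin{proof}
In a simple binary matroid, $2^d$ elements have rank at least $d+1$. A partition as in Theorem~\ref{thm:seymour} would thus give a separation of order at most $2$. Hence the matroid is graphic or cographic, and a connected graph $G$ representing it can be found in polynomial time. By Camion's theorem, a totally unimodular matrix is determined by its support up to the signs of rows and columns (see~\cite{oxley}), so $G$ can be oriented as claimed.

Only the claim about cographic triangles needs an argument. Such a triangle is a cut of three arcs with connected sides $G_1$ and $G_2$. Let $U$ and $V$ be spanned by the vectors outside $G_2$ and outside $G_1$, respectively. Their codimensions are the dimensions of the circulation spaces of $G_2$ and $G_1$, and these sum to $r-2$. Thus $\dim(U\cap V)=2$. Since $(U,V)$ is not a separation, one side is a tree, say on $j$ vertices. The matroid is simple, so all degrees in $G$ are at least three, and at least $j+2$ arcs have exactly one end in this tree. Hence $j=1$.
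\end{proof}

\subsection{Boolean formulas and guessing}

A Boolean relation is \emph{bijunctive} if it is defined by a 2-CNF formula. Its \emph{Gaifman graph} joins two coordinates whenever the projection onto them is not all of $\{0,1\}^2$. A graph is \emph{$2K_2$-free} if no four vertices induce exactly two disjoint edges. We need only complete Gaifman graphs.

\begin{theorem}[\cite{kkpw}, Theorem 1.2 and the subsequent remarks; see also \cite{opw}]\label{thm:boolean}
There is a computable nondecreasing function $g$ with the following property. Given a list of bijunctive constraints of arity at most $b$ with $2K_2$-free Gaifman graphs, one can find in time $O^*(g(k,b))$ an assignment violating at most $k$ of them, or conclude that none exists.
\end{theorem}

A constraint is made \emph{hard} by listing it $k+1$ times. We also use colour coding~\cite{ayz} in the following form, obtained by composing a $k$-perfect hash family with all maps $[k]\to[q]$.

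\begin{lemma}[\cite{nss}]\label{lem:guess}
In time $q^k2^{O(k)}n^{O(1)}$ one can list maps $[n]\to[q]$ such that every map from at most $k$ elements of $[n]$ to $[q]$ is a restriction of one of them.
\end{lemma}

\section{The algorithm}\label{sec:alg}

\subsection{Tame terms and bundles}

The recursion works with a slightly more general problem.

\begin{definition}[\textbf{valued instance}]
A \emph{term} is a function $f$ from the patterns of a scope to $\{0,\ldots,k+1\}$. It is \emph{tame} if
\[
f(\beta)\leq\sum_{\alpha\in S}f(\alpha)\qquad\text{for all nonempty sets $S$ of patterns and all $\beta\in\hull{S}$.}
\]
A \emph{valued instance} $\inst$ is a unimodular configuration with a list of tame terms. The \emph{cost} of a point is the sum of the terms evaluated on its patterns, and $\val(\inst)$ is the smaller of $k+1$ and the minimum cost.
\end{definition}

A term that charges a fixed amount outside a basic set, and nothing inside it, is tame. In particular, an instance of $\tub(\{<,=,\neq\})$ is a valued instance with one term per row; zero rows give constant terms with empty scope.

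\begin{definition}[\textbf{bundled instance}]
A \emph{bundle} is a satisfiable set of sign conditions on a nonempty scope, with a positive integer \emph{price}. A \emph{bundled instance} consists of a unimodular configuration, a set of \emph{hard} sign conditions, at most one bundle per scope, and a \emph{budget}. It is a YES instance if some point satisfies all hard conditions and violates bundles of total price within the budget.
\end{definition}

\begin{lemma}\label{lem:bundles}
Given a valued instance $\inst$ and $k'\leq k$, one can compute in time $O^*(2^{O(k)})$ a list of bundled instances on the same configuration, with budgets at most $k'$, such that $\val(\inst)\leq k'$ if and only if the list contains a YES instance.
\end{lemma}
\begin{proof}
Add up the terms with a common scope and truncate at $k+1$; this preserves tameness. Using Lemma~\ref{lem:guess}, guess a pattern $\alpha_f$ for every term $f$. Let $R_f$ be the set of patterns on which $f$ vanishes. Start with budget $k'$ and process each term as follows.
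\begin{itemize}
\item If $R_f=\emptyset$, make the pattern $\alpha_f$ hard and subtract $f(\alpha_f)$ from the budget. Discard the guess if the budget becomes negative.
\item Otherwise $R_f$ is basic by tameness. Make the conditions defining $\hull{R_f\cup\{\alpha_f\}}$ hard. If $f(\alpha_f)>0$, add the conditions defining $R_f$ as a bundle of price $f(\alpha_f)$.
\end{itemize}
Tameness gives $f\leq f(\alpha_f)$ on $\hull{R_f\cup\{\alpha_f\}}$. So a solution of a bundled instance has cost at most $k'$ in $\inst$. Conversely, at most $k$ terms are positive at a point of cost at most $k'$. The point solves the bundled instance of any guess that agrees with it on these terms.
\end{proof}

\subsection{Rank reduction}

We now show how to remove one side of a separation. The first step is to find a scope through which the two sides interact. This is the signed form of the usual $1$-, $2$- and $3$-sums, and we include a proof for completeness.

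\begin{lemma}\label{lem:guts}
Let $(U,V)$ be a separation of minimum order $d\leq2$ of a unimodular configuration $E$. In polynomial time one can find a set $T$ spanning $U\cap V$ such that $(E\cap U)\cup T$ and $(E\cap V)\cup T$ are unimodular and $T$ is a scope of both.
\end{lemma}
\begin{proof}
Put $X=E\cap U$, $Y=E\cap V$ and $K=U\cap V$. By~\eqref{eq:lattice}, we have the following property.
\begin{quote}
$(*)$ If $I\subseteq X$ and $J\subseteq Y$ are independent, $\spn I\cap\spn J=\{0\}$, and $u+v\in\Lambda$ with $u\in\spn I$ and $v\in\spn J$, then $u,v\in\Lambda$.
\end{quote}
For $d=0$ take $T=\emptyset$, and for $d=1$ take a generator of $\Lambda\cap K$. Let $d=2$. Let $D_X$ consist of the primitive vectors $a\in\Lambda\cap K$, taken up to sign, for which some independent set $I\subseteq X$ satisfies $K\cap\spn I=\mathbb{R}a$. Call $I$ a \emph{witness} of $a$, and define $D_Y$ in the same way.

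We first find three members of $D_X$. Choose an independent set $I_0\subseteq X$ with $U=K\oplus\spn I_0$, and extend it by $e_1,e_2\in X$ to a basis of $U$. The sets $I_0\cup\{e_1\}$ and $I_0\cup\{e_2\}$ witness two different members $a_1,a_2$. Suppose that these lie in different components of the matroid of $X\cup\{a_1,a_2\}$. Then $U=U_1\oplus U_2$ with $a_i\in U_i$ and $X\subseteq U_1\cup U_2$. As $\dim U\geq3$, we may assume $\dim U_1\geq2$. Since $U_2\cap V=\mathbb{R}a_2$, we get $\dim(U_2+V)=r+1-\dim U_1$. So $(U_1,U_2+V)$ is a separation of order $1$, a contradiction. Hence some circuit contains both $a_1$ and $a_2$. The rest of this circuit witnesses a third member of $D_X$. Likewise $|D_Y|\geq3$.

By $(*)$ applied to witnesses, any different $a\in D_X$ and $a'\in D_Y$ form a basis of $\Lambda\cap K$. Suppose that $a\in D_X\setminus D_Y$, and choose coordinates on $\Lambda\cap K$ with $a=(1,0)$. The members of $D_Y$ are then vectors $(j,1)$ for at least three integers $j$. Any other member $(p,q)$ of $D_X$, with $q\geq1$, satisfies $|p-qj|\leq1$ for all these $j$. This forces $q=1$ and determines $p$, contradicting $|D_X|\geq3$. By symmetry $D_X=D_Y$. Let $T$ consist of the three members found above; any two of them generate $\Lambda\cap K$.

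For any $d$, let $J\cup T'$ be a basis of $V$, where $J\subseteq Y$ and $T'\subseteq T$ are disjoint. There is an independent set $I\subseteq X$ with $K\cap\spn I=\spn T'$: take the empty set, a basis of $U$, or a witness. Then $\spn I\cap\spn J=\{0\}$. By $(*)$, every vector of $\Lambda\cap V$ is the sum of a vector of $\Lambda\cap\spn T'$ and a vector of $\Lambda\cap\spn J$. Thus $J\cup T'$ generates $\Lambda\cap V$, and $Y\cup T$ is unimodular. The argument for $X\cup T$ is symmetric.
\end{proof}

Let $\inst$ be a valued instance on $E$. Every scope lies in $U$ or in $V$, because two vectors of a triangle span the third. Assign each term to a side that contains its scope. For a pattern $\alpha$ of $T$, let $\inst_\alpha$ be the instance on $(E\cap V)\cup T$ with the terms assigned to $V$ and one further term, which charges $k+1$ for every pattern of $T$ other than $\alpha$. Put $h(\alpha)=\val(\inst_\alpha)$. Let $\inst'$ be the instance on $(E\cap U)\cup T$ with the terms assigned to $U$ and the term $h$.

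\begin{lemma}\label{lem:replace}
The term $h$ is tame and $\val(\inst')=\val(\inst)$.
\end{lemma}
\begin{proof}
Let $\beta\in\hull{S}$. We may assume $\sum_{\alpha\in S}h(\alpha)\leq k$. For $\alpha\in S$ take an optimal point $x_\alpha$ of $\inst_\alpha$; it has pattern $\alpha$ on $T$. Lemma~\ref{lem:lift} gives a point $z$ with pattern $\beta$ on $T$ whose pattern on every scope lies in the hull of the patterns of the points $x_\alpha$. Summing the tameness inequalities of the terms assigned to $V$ yields $h(\beta)\leq\sum_{\alpha\in S}h(\alpha)$.

Restricting a point to $U$ and to $V$ shows that $\val(\inst')\leq\val(\inst)$. Conversely, let $x$ be a point of cost at most $k$ in $\inst'$, with pattern $\alpha$ on $T$. By Lemma~\ref{lem:rescale}, $\inst_\alpha$ has an optimal point that agrees with $x$ on $U\cap V$. Together they define a point of $\inst$ of the same cost as $x$.
\end{proof}

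\subsection{Overview of the recursion}

The two kinds of pieces from Lemma~\ref{lem:pieces} are handled by the following lemmas.

\begin{lemma}\label{lem:graphic}
In the graphic case, a bundled instance with budget $k$ can be solved in time $O^*(2^{O(k^2)}g(k,36k+36))$.
\end{lemma}

\begin{lemma}\label{lem:cographic}
In the cographic case, a bundled instance with budget $k$ can be solved in time $O^*(2^{O(k^2\log k)})$.
\end{lemma}

Before proving them, we derive the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We compute $\val(\inst)$ for a valued instance of rank $r$. If $r<12$, the configuration has constant size; we try all sign vectors and test each by linear programming. If $r\geq12$ and there is no separation of order at most $2$, we use Lemmas~\ref{lem:pieces}, \ref{lem:bundles}, \ref{lem:graphic} and~\ref{lem:cographic}. Otherwise we take a separation $(U,V)$ of minimum order with $\dim V\leq\dim U$. We recursively solve the at most $13$ instances $\inst_\alpha$, and then $\inst'$. This is correct by Lemma~\ref{lem:replace}.

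Each step lowers the rank and adds at most three vectors and one term, so all instances have polynomial size. We claim that there are at most $r^{12}$ calls for $r\geq1$. Put $t=r-\dim U\geq1$. Then $\dim V\leq t+2\leq3t$ and $\dim V\leq r/2+1\leq2r/3$. By induction, the number of calls is at most
\[
1+(r-t)^{12}+13\cdot3t\,(2r/3)^{11}\leq1+r^{12}-tr^{11}+\tfrac12tr^{11}\leq r^{12}.
\]
The total running time is $O^*(2^{O(k^2\log k)}g(k,36k+36))$.
\end{proof}

\subsection{Graphic pieces}

In the graphic case we look for a map $\pi\colon V(G)\to\mathbb{R}$, and every sign condition compares the values of two vertices. After adding dummy vertices, each bundle concerns exactly three vertices. We identify it with the nonempty set $B\subseteq\mathbb{R}^3$ of triples that satisfy it. This set is invariant under increasing bijections of $\mathbb{R}$.

Fix $\ell\geq1$. The \emph{zones} are the singletons $\{1\},\ldots,\{\ell\}$ and the $\ell+1$ open intervals that remain of $\mathbb{R}$. Following~\cite{opw} up to notation, we describe the zone of a number $a$ by its \emph{code}, which consists of the bits $p_j=[a>j]$ and $q_j=[a=j]$ for $j\in[\ell]$. The codes are exactly the solutions of the clauses $p_{j+1}\to p_j$, $q_j\to\neg p_j$ and $q_{j+1}\to p_j$. The \emph{translation} of a condition is the conjunction over all $j$ of
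\[
\begin{array}{ll}
(p_j(u)\leftrightarrow p_j(v))\wedge(q_j(u)\leftrightarrow q_j(v))&\text{for }\pi(u)=\pi(v),\\
\neg q_j(u)\vee\neg q_j(v)&\text{for }\pi(u)\neq\pi(v),\\
(p_j(u)\to p_j(v))\wedge(q_j(u)\to p_j(v))&\text{for }\pi(u)<\pi(v).
\end{array}
\]
It holds precisely when the two zones contain numbers satisfying the condition.

The code of a triple has $6\ell$ coordinates. Two of them are \emph{$B$-linked} if the codes of the triples in $B$ miss some pair of values on them. The next lemma is the reason why bundles on three vertices are harmless.

\begin{lemma}\label{lem:median}
For every bundle $B$ and every $\alpha\in\mathbb{R}^3$ there is $\beta\in B$ such that the coordinates on which the codes of $\alpha$ and $\beta$ differ are pairwise $B$-linked.
\end{lemma}
\begin{proof}
Two coordinates of the same entry are always linked: the bits $p_j$ are monotone, and $q_j=1$ determines the whole code. So we are done if some $\beta\in B$ agrees with $\alpha$ in two entries. Otherwise, by invariance, for all $u\neq v$ no triple of $B$ orders its entries $u,v$ as $\alpha$ does, where equality counts as an ordering.

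Choose the interval zone $(a,b)$ such that the median of the entries of $\alpha$ lies in $(a,b]$. Take $\beta\in B$ with all entries in $(a,b)$. Consider the three regions $(-\infty,a]$, $\{b\}$ and $(b,\infty)$, omitting those that are undefined because $a$ or $b$ is infinite. Suppose that the codes of $\alpha_u$ and $\beta_u$ differ on some coordinate, and let $H$ be the set of numbers that agree with $\alpha_u$ on it. Then $\alpha_u\notin(a,b)$, and $H$ is one of
\[
\{\alpha_u\},\qquad(-\infty,j]\text{ with }j\leq a,\qquad(j,\infty)\text{ with }j\geq b.
\]
In each case $H$ lies in the region containing $\alpha_u$.

By the choice of $(a,b)$, the first and the third region each contain at most one entry of $\alpha$. Hence two such sets $H,H'$ for entries $u\neq v$ lie in different regions or are both equal to $\{b\}$. All pairs in $H\times H'$ are therefore ordered like $(\alpha_u,\alpha_v)$, and none of them occurs in $B$. So the two coordinates are linked.
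\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graphic}]
The hard conditions alone can be solved by contracting equalities and sorting topologically. We add the bundles one at a time, by iterative compression~\cite{rsv}. Thus we may assume that we know a map $\pi_0$ that satisfies the hard conditions and violates between $1$ and $k+1$ bundles. Let $X$ be the set of vertices of these bundles, and let $\ell=|X|\leq3k+3$. By invariance, we may look for a solution $\pi$ with $\pi(X)\subseteq[\ell]$, and we try all values of $\pi$ on $X$. Using Lemma~\ref{lem:guess}, we also guess for every bundle $B$ a set $\Delta_B$ of pairwise $B$-linked coordinates. There are $O^*(2^{O(k^2)})$ guesses in total.

For each guess we build a Boolean instance with $2\ell$ variables per vertex. Hard clauses state that these variables form a code, fix the codes on $X$, and impose the translations of the hard conditions. For a bundle $B$, let $z$ be the tuple of the $6\ell$ variables of its vertices. Introduce a fresh tuple $z'$ and add:
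\begin{enumerate}
\item hard clauses stating that $z'$ consists of three codes satisfying the translations of the conditions of $B$;
\item hard equalities $z_i=z'_i$ for $i\notin\Delta_B$;
\item one soft constraint, repeated according to the price of $B$. It states that $z_i=z'_i$ for all $i\in\Delta_B$. For all distinct $i,j\in\Delta_B$, it also forbids on $(z'_i,z'_j)$ a pair of values that witnesses that $i$ and $j$ are linked.
\end{enumerate}
The soft constraint is bijunctive, has arity at most $12\ell$, and has a complete Gaifman graph. So Theorem~\ref{thm:boolean} applies.

Suppose that $\pi$ is a solution. For each of the at most $k$ bundles that it violates, apply Lemma~\ref{lem:median} to the triple of values of $\pi$. Let $z'$ be the code of the resulting $\beta$, and consider a guess in which $\Delta_B$ is the set of differing coordinates. For the other bundles let $z'=z$. Then only the soft constraints of violated bundles fail.

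Conversely, take a Boolean assignment of cost at most $k$. It assigns a zone to each vertex. Put $\pi(v)=j$ if the zone of $v$ is $\{j\}$. If it is an interval $I$, put $\pi(v)=\varphi_I(\pi_0(v))$ for a fixed increasing bijection $\varphi_I\colon\mathbb{R}\to I$. Consider a condition that is hard or belongs to a bundle whose soft constraint holds; its translation is satisfied. If its two vertices lie in the same interval zone, they are outside $X$, so the condition holds for $\pi_0$ and hence for $\pi$. Otherwise the zones determine the order of the two values, and the condition holds again. Thus $\pi$ is a solution.
\end{proof}

\subsection{Cographic pieces}

A \emph{mixed graph} has directed \emph{arcs} and undirected \emph{edges}; loops and parallel copies are allowed. Walks follow arcs forwards and edges in either direction, and this defines reachability and strong components. \emph{Components} are those of the underlying undirected graph. A \emph{bridge} is an edge whose deletion puts its ends in different components. A mixed graph is \emph{good} if
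\begin{itemize}
\item[(G1)] the head of every arc reaches its tail, that is, reachability is symmetric, and
\item[(G2)] it has no bridge.
\end{itemize}
A mixed graph is good if and only if it has a circulation that is positive on all arcs and nonzero on all edges. Indeed, such a circulation forces (G1) and (G2) because the net flow across every cut is zero. Conversely, a strongly connected mixed graph without bridges has a strongly connected orientation~\cite{bt}.

A \emph{link} is a nonempty set of at most four vertices, with a positive integer price. For a set $Z$ of links, $H/Z$ is obtained from $H$ by identifying the vertices of each link. We view a walk in $H/Z$ as a walk in $H$ that may jump between vertices of a link. We call $Z$ a \emph{solution} for $H$ if $H/Z$ is good.

\defproblem{\aug}{A mixed graph $H$, a family of links, and an integer $k$.}{$k$}{Is there a solution of total price at most $k$?}

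\begin{lemma}\label{lem:aug}
\aug{} can be solved in time $O^*(2^{O(k^2\log k)})$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cographic}]
We may assume that a bundle has at most one condition on each vector of its scope. Subdivide every arc of $G$ into a directed path of \emph{segments}; a circulation is constant along such a path. Move each hard condition, and each bundle on a single vector, to a private inner segment. Move a bundle on a triangle to the three segments at the corresponding vertex of degree three. For each bundle, create a link of the same price from the ends of its segments.

Let $Z$ be a set of bundles. In $G/Z$ their segments are loops and can carry arbitrary values. On the other segments, the circulations of $G/Z$ are exactly the restrictions of the circulations of $G$, since each class of identified vertices is connected by segments of $Z$. Hence the conditions outside $Z$ can be satisfied in $G$ if and only if all conditions can be satisfied in $G/Z$.

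Now delete the segments required to be zero, contract those without a condition, reverse those required to be negative, and turn those with a condition $\neq$ into edges. Call the result $H$. These operations commute with the identification of links. So all conditions can be satisfied in $G/Z$ if and only if $H/Z$ is good, and Lemma~\ref{lem:aug} finishes the proof.
\end{proof}

\subsection{Branchings and reductions for the augmentation problem}

It remains to prove Lemma~\ref{lem:aug}. The algorithm applies two reduction rules and then two branching rules. It answers NO if neither branching rule accepts.

\begin{reduction}\label{red:good}
Contract every good component of $H$ to an isolated vertex, called \emph{idle}. If all vertices are idle, answer YES.
\end{reduction}

A good component is strongly connected, so this does not affect (G1) or (G2) for the other arcs and edges of any $H/Z$.

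A \emph{leaf block} is a component of the graph obtained by deleting all bridges that is incident with exactly one bridge. Outside the idle vertices, choose one vertex from every leaf block, from every strong component that no arc enters, and from every strong component that no arc leaves. Let $Q$ be the set of chosen vertices, called \emph{terminals}. Every non-idle vertex reaches a terminal and is reachable from one, and both sides of every bridge contain a terminal.

\begin{reduction}\label{red:terminals}
If $|Q|>12k$, answer NO.
\end{reduction}

Each of the three families above consists of disjoint sets, and a solution must touch every one of them. Otherwise a bridge survives, or an arc at the boundary of the set violates (G1), or a whole component that is not good stays unchanged. A solution of price at most $k$ touches at most $4k$ vertices, so the rule is correct.

\begin{definition}[\textbf{chain}]
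A \emph{chain} is a maximal set of bridges of one component that induce the same bipartition of its terminals.
\end{definition}

Fix a terminal in each component. The terminal sets of the sides that avoid it form a laminar family, so there are at most $2|Q|$ chains.

The bridges of a chain can be listed as $f_1,\ldots,f_c$ with nested sides $S_1\subset\cdots\subset S_c$. Write $f_i=u_iv_i$ with $u_i\in S_i$. The \emph{ends} of the chain are $s=u_1$ and $t=v_c$, and its \emph{spine} is the sequence $u_1,v_1,\ldots,u_c,v_c$. Its \emph{interior} is $M=S_c\setminus S_1$, and its \emph{body} is $H[M]$ together with $s$, $t$, $f_1$ and $f_c$.

The interior contains no terminal and is attached to the rest of $H$ only by $f_1$ and $f_c$. So a path between two vertices of the body stays in the body, even if directions are ignored. A bridge in $H[M]$ has terminals on both sides, hence it separates $s$ from $t$ and belongs to the chain. Consequently, the only bridges of the body are $f_1,\ldots,f_c$, and $M$ contains no end of any chain.

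\begin{lemma}\label{lem:monotone}
After possibly reversing the order of the chain, $s$ reaches every vertex of the body, and every vertex of the body reaches $t$.
\end{lemma}
\begin{proof}
As $M$ contains no terminal, every vertex of the body reaches $s$ or $t$, and is reachable from $s$ or $t$. So it suffices to show that one end reaches the other. If not, every vertex of the body lies in the strong component of $s$ or in that of $t$. The body is connected, so an arc or edge joins these two components, a contradiction.
\end{proof}

We order every chain in this way. Each $st$-path visits the spine in order, and $v_i$ reaches every vertex of the body outside $S_i$.

\paragraph{Splitting at a chain.}
Fix a chain, and let $H^\circ$ be $H$ without $M$, $f_1$ and $f_c$. Label each component of $H^\circ$ \emph{left} or \emph{right}, so that the component of $s$ is left and that of $t$ is right. Let $H_L$ be the union of the body, the left components and all idle vertices. Define $H_R$ in the same way from the right components. For a spine vertex $w$, let
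\[
L_w=H_L+\text{the arc }(t,w),\qquad R_w=H_R+\text{the arc }(w,s).
\]
In each of these graphs, the available links are those contained in its vertex set. Reversing all arcs and the order of the chain exchanges the roles of $L_w$ and $R_w$.

\begin{lemma}\label{lem:glue}
\begin{enumerate}
\item If $Z_1$ is a solution for $L_w$ and $Z_2$ is a solution for $R_w$, then $Z_1\cup Z_2$ is a solution for $H$.
\item If $w'$ precedes $w$ on the spine, then every solution for $L_w$ is a solution for $L_{w'}$, and every solution for $R_{w'}$ is a solution for $R_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an $st$-path $P$ in the body.

By (G1), $w$ reaches $s$ in $L_w/Z_1$, and a shortest such walk does not use the arc $(t,w)$. Similarly, $t$ reaches $w$ in $R_w/Z_2$ without the arc $(w,s)$. So both added arcs can be simulated by walks in $H/(Z_1\cup Z_2)$, and (G1) follows. For (G2), let $f$ be an edge of $H_L$ that is not on the part of $P$ after $w$. Its ends are connected in $L_w/Z_1-f$, and that part of $P$ can replace the arc $(t,w)$ in such a connection. Every other edge of $H$ lies in $H_R$ and is not on the part of $P$ before $w$, so the symmetric argument applies.

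For the second claim, in $L_{w'}$ the vertex $t$ reaches $w$ and $w'$ reaches $t$. Hence (G1) is preserved. The edges of $P$ after $w'$ lie on a cycle with the new arc, and for all other edges we replace $(t,w)$ as above. The claim for $R_w$ is symmetric.
\end{proof}

\begin{branching}\label{br:split}
For every chain, every labelling of the non-idle components of $H^\circ$, and every $1\leq k_1<k$, do the following. By binary search with recursive calls, find the last spine vertex $w$ for which $L_w$ has a solution of price at most $k_1$. If it exists, test recursively whether $R_w$ has a solution of price at most $k-k_1$, and accept if it does.
\end{branching}

Lemma~\ref{lem:glue} justifies the binary search and shows that the rule accepts only YES instances. We now describe the solutions that it detects.

\begin{definition}[\textbf{separable solution}]
A \emph{division} of a solution $Z$ at a chain is a labelling of the components of $H^\circ$ as above, together with a partition of $Z$ into left links $Z_L$ and right links $Z_R$, such that every link has the label of each component that it meets. The solution is \emph{separable} if, for some chain, division and spine vertex $w$, the vertex $t$ reaches $w$ in $H_R/Z_R$ and $w$ reaches $s$ in $H_L/Z_L$.
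\end{definition}

\begin{lemma}\label{lem:separable}
If there is a separable solution $Z$ of price at most $k$, then Branching rule~\ref{br:split} accepts.
\end{lemma}
\begin{proof}
In every division both $Z_L$ and $Z_R$ are nonempty, since otherwise $f_1$ or $f_c$ would be a bridge of $H/Z$. By Lemma~\ref{lem:glue}, it therefore suffices to find a division and a spine vertex $w$ such that $L_w/Z_L$ and $R_w/Z_R$ are good. We use the following claim and its symmetric version.

\begin{quote}
\emph{Claim.} If $t$ reaches $w$ in $H_R/Z_R$, then $R_w/Z_R$ satisfies (G1), and each of its bridges is an edge $f_i$ lying after $w$.
\end{quote}
Indeed, the body lies in one strong component of $R_w/Z_R$, and the edges $f_i$ before $w$ lie on a cycle with the arc $(w,s)$. For an arc or edge of a right component, take a walk in $H/Z$ that certifies (G1) or (G2) for it, ignoring directions in the second case. A maximal run of steps through left components and left links starts and ends in the body. So it can be replaced using the strong connectivity just shown, or, for (G2), by an undirected path in the body. This proves the claim.

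Start with the division and the vertex $w$ that witness separability. If both graphs are good, we are done. By symmetry, assume that $R_w/Z_R$ has a bridge, and let $f_i$ be the last one. Let $N$ be the component of $v_i$ in $R_w/Z_R-f_i$. It contains exactly those vertices of the body that lie outside $S_i$, so it does not contain the added arc. It is strongly connected by (G1), and no $f_j$ with $j>i$ is a bridge of it.

Relabel as left all right components and right links outside $N$. This gives a new division, in which $N$ is a subgraph of $H_R/Z_R$. By the claim, $R_{v_i}/Z_R$ is good.

In the new division, right links and right components meet the body only outside $S_i$. Take a walk from $v_i$ to $s$ in $H/Z$. If it uses a right link or an arc or edge of a right component, then the last such step ends in the body outside $S_i$, at a vertex that $v_i$ reaches within the body. Hence $v_i$ reaches $s$ in $H_L/Z_L$. Finally, for $j\leq i$, take an undirected path between the ends of $f_j$ in $H/Z-f_j$. Its runs through right components and right links can be replaced by paths in the body outside $S_i$. So $f_j$ is not a bridge of $H_L/Z_L$. By the symmetric claim, $L_{v_i}/Z_L$ is good.
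\end{proof}

\paragraph{Solutions that are not separable.}
Let $Q^+$ consist of the terminals and the ends of all chains, so $|Q^+|\leq60k$. Using Lemma~\ref{lem:guess}, we list $O^*(2^{O(k\log k)})$ colourings of the strong components of $H$ with $64k$ colours. For every solution $Z$ of price at most $k$, one of them is \emph{proper}: it is injective on the strong components that meet $Q^+$ or a link of $Z$.

For a fixed colouring, the \emph{type} of a vertex $v$ records:
\begin{itemize}
\item the colour of its strong component, and whether $v$ is idle;
\item which vertices of $Q^+$ reach $v$ in $H$, and which are reachable from $v$;
\item for every chain, whether $v$ lies in the interior, which non-idle component of $H^\circ$ contains $v$ (if any), and whether the strong component of $v$ contains a spine vertex.
\end{itemize}
There are $2^{O(k\log k)}$ types. We write every link as a $4$-tuple, repeating vertices if necessary.

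\begin{definition}[\textbf{template}]
A \emph{template} consists of an integer $h\leq k$, a type for each \emph{port} $(i,j)\in[h]\times[4]$, and a set $F$ of ordered pairs of ports. We require that $F$, viewed as an undirected multigraph on the first coordinates $[h]$, is a forest. A \emph{realization} is a sequence of $h$ links, not necessarily distinct; it places port $(i,j)$ at the $j$-th vertex of the $i$-th link. Each port must be placed at a vertex of its type, and for $(a,b)\in F$ the vertex of $a$ must reach the vertex of $b$ in $H$.
\end{definition}

There are $2^{O(k^2\log k)}$ templates. Since $F$ is a forest, a realization with the smallest sum of prices can be found in polynomial time by dynamic programming from the leaves.

\begin{branching}\label{br:template}
For every listed colouring and every template, compute a cheapest realization. Accept if its links form a solution of price at most $k$.
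\end{branching}

Let $Z=\{z_1,\ldots,z_h\}$ be a solution of price at most $k$, and fix a proper colouring. We construct a template realized by $Z$, giving each port the type of its vertex in $Z$. A \emph{mark} is a port or a member of $Q^+$. We write $a^Z$ for the vertex of a mark $a$; a member of $Q^+$ is its own vertex.

Consider the graph on $[h]$ in which two indices are adjacent if their links share an idle vertex. Choose a spanning forest of it, and for each forest edge put a pair of ports at the shared idle vertex into a set $F_0$. The trees of this forest are the \emph{clusters}.

Define a digraph $D$ whose nodes are the clusters and the members of $Q^+$. Whenever $a$ and $b$ are marks of different nodes and $a^Z$ reaches $b^Z$ in $H$, add an arc $(a,b)$ from the node of $a$ to the node of $b$. Neither of these two vertices is idle, by the definition of clusters. The arc is \emph{optional} if $a$ and $b$ are both ports, and \emph{fixed} otherwise. Reachability in $D$ agrees with reachability in $H/Z$, so it is symmetric. Let $F_1$ be an inclusion-minimal set of optional arcs such that the digraph $D'$, formed by $F_1$ and all fixed arcs, has the same reachability relation as $D$.

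\begin{lemma}\label{lem:forest}
The arcs of $F_1$ form an undirected forest on the clusters.
\end{lemma}
\begin{proof}
For $e\in F_1$, let $Y_e$ be the set of nodes reachable from the tail of $e$ in $D'-e$. By minimality, $e$ leaves $Y_e$, and it is the only arc of $D'$ that does so. We show that no arc of $F_1$ enters $Y_e$. Then $e$ lies on no undirected cycle of $F_1$.

Suppose that $e'=(a,b)\in F_1$ enters $Y_e$. Choose a terminal $q$ that reaches $a^Z$, and a terminal $q'$ that is reachable from $b^Z$. There are fixed arcs from $q$ to both ends of $e'$, and from both ends of $e'$ to $q'$. Each of $Y_e$ and $Y_{e'}$ contains exactly one end of $e'$, and no fixed arc leaves either set. Hence $q'\in Y_e\cap Y_{e'}$ and $q\notin Y_e\cup Y_{e'}$.

As reachability is symmetric, $q'$ reaches $q$. So some arc leaves $Y_e\cap Y_{e'}$, and some arc leaves $Y_e\cup Y_{e'}$. The only candidates are $e$ and $e'$. The arc $e'$ leaves neither set, since it enters $Y_e$. Thus $e$ leaves both, and therefore it leaves $Y_{e'}$. This is a contradiction.
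\end{proof}

Hence $F=F_0\cup F_1$ completes a template realized by $Z$.

\begin{lemma}\label{lem:template}
If $Z$ is not separable, then every realization $Z'$ of this template is a solution.
\end{lemma}
\begin{proof}
An idle vertex reaches only itself, so $F_0$ makes each cluster a single vertex of $H/Z'$. For every arc $(a,b)$ of $D'$, the vertex $a^{Z'}$ reaches $b^{Z'}$ in $H$; this is ensured by the types for fixed arcs and by $F_1$ for the others. Thus paths of $D'$ give walks in $H/Z'$. Every arc of $H$ lies on a walk from a terminal $q$ to a terminal $q'$, and $q'$ reaches $q$ in $D'$. This proves (G1).

Suppose that $H/Z'$ has a bridge. It is also a bridge of $H$, so it is the edge $f_i$ of some chain. Let $N$ be the component of $t$ in $H/Z'-f_i$; note that $s\notin N$. We use $N$ to divide the original solution $Z$. A non-idle component of $H^\circ$ is right if it lies in $N$. A link of $Z$ is right if the corresponding link of $Z'$ lies in $N$. An idle vertex is right if it belongs to a right link. Everything else is left. Corresponding links meet the same non-idle components, and links of $Z$ that share an idle vertex are in one cluster. So this is a division, and every node of $D'$ inherits a label.

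Take a path from $t$ to $s$ in $D'$, and let $(a,b)$ be its first arc from a right node to a left node. A path of $H$ from $a^{Z'}$ to $b^{Z'}$ leaves $N$, so it traverses $f_i$ from $v_i$ to $u_i$. Let $\sigma$ be the strong component of $H$ containing $f_i$. There are two cases.
\begin{itemize}
\item If $a^{Z'}\in M$, then $a^{Z'}$ lies outside $S_i$ and is reachable from $v_i$. So $a^{Z'}\in\sigma$, and we put $y=a^Z$.
\item Otherwise the path passes through $t$ before $f_i$. So $t\in\sigma$, and we put $y=t$.
\end{itemize}
In both cases $y$ lies in the body, and its strong component has the colour of $\sigma$ and contains a spine vertex. In the first case this holds because $a^Z$ and $a^{Z'}$ have the same type.

Moreover, $t$ reaches $y$ in $H_R/Z_R$. To see this in the first case, follow the path of $D'$ up to the node of $a$. All these nodes are right, and a right cluster is a single vertex of $H_R/Z_R$. Each arc on the way comes from a path of $H$ between two vertices of $H_R$. Such a path stays in $H_R$, because the only way out is through the cut vertex $s$.

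The same argument for the last arc from a right node to a left node gives a vertex $y'$ of the body that reaches $s$ in $H_L/Z_L$, and whose strong component also has the colour of $\sigma$. Each of $y$ and $y'$ lies in $Q^+$ or in a link of $Z$. Since the colouring is proper, they lie in the same strong component of $H$. Let $w$ be a spine vertex in it. Within the body, $y$ reaches $w$ and $w$ reaches $y'$. Hence $Z$ is separable, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:aug}]
We argue by induction on $k$; for $k=0$ the reduction rules decide the instance. Both branching rules accept only YES instances. Let $Z$ be a solution of price at most $k$. If it is separable, Branching rule~\ref{br:split} accepts by Lemma~\ref{lem:separable}. If not, Branching rule~\ref{br:template} accepts by Lemma~\ref{lem:template}, since a cheapest realization costs no more than $Z$.

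Let $n=|V(H)|$. Every non-idle component of $H^\circ$ contains a terminal, so there are $2^{O(k)}$ labellings. One call thus takes time $O^*(2^{O(k^2\log k)})$ and makes $2^{O(k)}\log n$ recursive calls. Each of these has a smaller budget, no new vertex and one new arc. The total number of calls is at most
\[
2^{O(k^2)}(\log n)^k\leq2^{O(k^2)+(\log\log n)^2}=2^{O(k^2)}n^{o(1)}.\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lb}

All three lower bounds use one reduction from \textsc{Set Cover}, which is $W[2]$-hard when parameterized by the number $k$ of sets in the cover (see~\cite{book}).

\begin{proof}[Proof of Theorem~\ref{thm:rhs}]
If no member of $B$ is negative, then $x=0$ is feasible. If all are negative, then by scaling a subsystem of $Ax\leq b$ is feasible exactly when the corresponding subsystem of $Ax<0$ is, and Theorem~\ref{thm:main} applies.

Otherwise, let $\beta\geq0$ and $\gamma\geq1$ satisfy $\beta,-\gamma\in B$. Given a \textsc{Set Cover} instance, build a digraph with a vertex $o$, a vertex for each element $u$, and a vertex for each set $S$. Add a \emph{set arc} $(o,S)$ for every $S$, and an \emph{incidence arc} $(u,S)$ whenever $u\in S$. Let $c$ be the number of these arcs. For every element $u$, add $\beta c+1$ parallel \emph{demand arcs} $(o,u)$.

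The circulations of this digraph are the vectors $y=Cx$, where $C$ is the totally unimodular matrix of fundamental cycles. Impose
\[
\begin{array}{ll}
y_e\geq-\beta&\text{once for each set arc, and $k+1$ times for each incidence arc,}\\
y_e\geq\gamma&\text{$k+1$ times for each demand arc.}
\end{array}
\]
Repeating and negating rows preserves total unimodularity, so this system has the required form.

Given a cover by at most $k$ sets, send $\gamma$ units along each demand arc $(o,u)$, then to a set $S$ of the cover that contains $u$, and back to $o$ against the set arc. Only set arcs of the cover get negative values, so at most $k$ inequalities fail.

Conversely, suppose that a circulation violates at most $k$ inequalities. All of them belong to set arcs, and we claim that these sets form a cover. If $u$ is not covered, consider the vertex set $\{u\}\cup\{S:u\in S\}$. No arc leaves it, and all inequalities on entering arcs hold. Its net inflow is therefore at least $(\beta c+1)\gamma-\beta c>0$, which is impossible.
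\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Use the same construction with $\beta=0$ and $\gamma=1$. On the demand arcs, replace each inequality by $y_e>0$, or by the two constraints $y_e\geq0$ and $y_e\neq0$. The circulation built from a cover satisfies the new constraints, and an uncovered element still forces a positive net inflow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:column}]
Use the construction with $\beta=\gamma=1$ and a new variable $x_0$. Replace the inequalities by $y_e>-x_0$ and $y_e>x_0$, respectively, and add $k+1$ copies of $x_0>0$. A cover gives a solution with $x_0=1/2$. An uncovered element forces a net inflow greater than $(c+1)x_0-cx_0>0$.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have classified $\tub(\Gamma)$ for all $\Gamma\subseteq\{<,\leq,=,\neq\}$, and \textsc{Minimum Feasibility Blocker} on totally unimodular systems for all sets of permitted right-hand sides. For digraphs, the algorithm of~\cite{opw} also handles arbitrary weights alongside the bound $k$ on the number of deletions. Our proof does not cover this variant, because the binary search in Branching rule~\ref{br:split} relies on having few ways to divide the budget. It would also be interesting to know whether Theorem~\ref{thm:main} extends to matrices with bounded subdeterminants. The matrices behind Theorem~\ref{thm:column} do not rule this out, as their subdeterminants are unbounded.

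\end{document}
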